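\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{lemma*}{Lemma}
\numberwithin{equation}{section}

\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ba}{\mathbb A}
\newcommand{\bq}{\mathbb Q}
\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bp}{\mathbb P}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\ma}{\mathbf a}
\newcommand{\mn}{\mathbf n}

\begin{document}

\title[Non-vanishing of torus periods]{Torus periods of cusp forms and the non-vanishing of related $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We expand a cusp form for an arbitrary lattice in $\PSL_2(\br)$ around a point or along a closed geodesic, and prove that $\gg (T/\log T)^{2/3}$ of the first $T$ terms are non-zero. The same bound follows for the number of non-zero central values of a Hecke-Maass form twisted by unramified Hecke characters of a quadratic field. For an imaginary quadratic field, we also prove simultaneous non-vanishing for two forms of equal parity.
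\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Fix a Hecke-Maass cusp form $\phi$ for $\PSL_2(\bz)$ and a quadratic field $E$. For a Hecke character $\chi$ of $E$, write $L(s,\phi\times\chi)=L(s,BC_E(\phi)\otimes\chi)$, where $BC_E$ denotes base change. We ask how often the central value is non-zero when only the infinity type of $\chi$ grows. The basic example is $E=\bq(i)$ and $\chi_n(a)=(a/|a|)^{4n}$. For $|n|\le T$, this gives about $T$ $L$-functions of degree four, with analytic conductors as large as $T^4$.

For a general $E$, put
$$\CC_E=E^\times\ba_\bq^\times\backslash\ba_E^\times/\widehat{\mathcal O}_E^\times .$$
This is a compact abelian Lie group whose identity component is a circle. For a character $\chi$ of $\CC_E$, let $\deg\chi\in\bz$ be the degree of its restriction to that circle. There are $\asymp T$ characters with $|\deg\chi|\le T$.

\begin{theorem}\label{thm-L}
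Let $E$ be a real or imaginary quadratic field. There is $c=c(\phi,E)>0$ such that, for all large $T$,
$$\#\big\{\chi\in\widehat{\CC}_E:\ |\deg\chi|\le T,\ L(1/2,\phi\times\chi)\ne0\big\}\ \ge\ c\,(T/\log T)^{2/3}.$$
\end{theorem}

\subsection{Torus periods} Waldspurger's theorem \cite{W} reduces this to a statement about periods, and that statement needs no arithmetic. Let $\G$ be any lattice in $G=\PSL_2(\br)$ and $X=\G\backslash G$. Let $V\subset C^\infty(X)$ be the space of smooth vectors of an irreducible cuspidal subrepresentation of $L^2(X)$ (for compact $X$, any non-trivial irreducible subrepresentation). Let $h(t)=\exp(tZ)$, where $Z\ne0$ is semisimple, and let $p\in X$ satisfy $p\,h(2\pi)=p$. We consider the functionals
$$P_n(\phi)=\frac1{2\pi}\int_0^{2\pi}\phi(p\,h(t))\,e^{-int}dt,\qquad \phi\in V,\quad n\in\bz .$$

\begin{theorem}\label{thm-periods}
There is $c>0$ such that, for all large $T$, the functional $P_n$ is non-zero for at least $c\,(T/\log T)^{2/3}$ integers $n$ with $|n|\le T$.
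\end{theorem}

Suppose that $V$ is generated by a Maass form or a holomorphic form. For elliptic $Z$, the theorem counts the non-zero terms in the spherical (or Taylor) expansion of that form at an arbitrary point of the upper half-plane. For hyperbolic $Z$, it counts the non-zero terms in the expansion along an arbitrary closed geodesic. The coefficients of these expansions are the ones from which A.~Reznikov \cite{Re1} builds his Dirichlet series.

\subsection{The method} We do not estimate moments. The periods are the Fourier coefficients of a $\G$-invariant distribution on $\bp^1(\br)$, written in the coordinate $t$ of the torus. A suitable element of $\G$ acts in this coordinate by a map with an inflection point. On frequencies of size $T$, such a change of variable acts locally like the convolution with an Airy function of width $T^{1/3}$. The Airy function oscillates on one side and decays very fast on the other. We use this asymmetry to show that, if the non-zero coefficients are sparse, a gap slightly longer than $T^{1/3}$ spreads: the coefficients must be negligible on an interval of length $\asymp T$. This is ruled out by equidistribution.

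The tools are classical. We use Gaussian windows and contour deformation as in analytic microlocal analysis \cite{Sj}, the isolation of one term of an exponential sum as in the method of P.~Tur\'an \cite{T}, and an exponential weight of Carleman type. Exact gaps in the support of a distribution and of its transform were exploited, in a different way, by N.~Lev and A.~Olevskii \cite{LO}.

\subsection{Two cusp forms} A separate argument gives a result for a product of degree eight in the same family.

\begin{theorem}\label{thm-pair}
Let $E$ be imaginary quadratic, and let $\phi_1,\phi_2$ be Hecke-Maass cusp forms for $\PSL_2(\bz)$, both even or both odd. Then
$$L(1/2,\phi_1\times\chi)\,L(1/2,\phi_2\times\chi)\ne0$$
for infinitely many characters $\chi$ of $\CC_E$.
\end{theorem}

The proof starts from the anisotropic Rankin-Selberg identity of \cite{Re2}. For orthogonal forms that identity has no main term, and we use the continuous spectrum in its place.

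\subsection{Remarks} 1. The usual route to such counts combines a first moment of $L$-values with a subconvex bound, as in the work of P.~Michel and A.~Venkatesh \cite{MV1} on class group characters. In our family, the normalized periods satisfy $\sum_{|n|\le T}|a_n|^2\asymp T$ (see \cite{Re1}). B.~Huang and S.~Lester \cite{HL} obtained an asymptotic formula for the twisted first moment over certain real quadratic fields. A Weyl-type bound $a_n\ll|n|^{1/3+\eps}$, such as the one in \cite{Re2}, then gives $T^{1/3-\eps}$ non-zero terms. We know of no larger exponent in the literature for Maass forms. To reach $2/3$ by the Cauchy-Schwarz inequality, one would need $\sum_{|n|\le T}|a_n|^4\ll T^{4/3+\eps}$. For the split torus, the second and sixth moment bounds of A.~Good \cite{Go} and M.~Jutila \cite{J} give the exponent $3/2$ here.\\
2. When the central values are algebraic, Galois and $p$-adic methods give much more; see \cite{Gr}, \cite{CV}, and \cite{OR} for Taylor coefficients at CM-points. These methods do not apply to general Maass forms, or to the characters of infinite order of $\CC_E$ for real $E$. P.~Constantinescu and A.~Nordentoft \cite{CN} treat the complementary problem, in which the character is trivial and the geodesic varies.\\
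3. The inflection point exists because $Z$ is semisimple. For a closed horocycle there is none. In half-integral weight this difference is visible: a unary theta series has only $O(\sqrt T)$ non-zero Fourier coefficients up to $T$.\\
4. One expects a positive proportion in Theorems \ref{thm-L} and \ref{thm-periods}. We do not prove this, and our method stops at the exponent $2/3$. The proof of Theorem \ref{thm-pair} gives no lower bound for the number of characters up to $T$.

\section{Torus periods}

\subsection{Coordinates} Let $\mn(r)$ and $\ma(y)$, $y>0$, be the elements of $G$ acting on $\bp^1(\br)$ by $z\mapsto z+r$ and $z\mapsto yz$. After conjugating $Z$ and $\G$, and changing the sign of $Z$ if necessary, we may assume that
$$p=\G\cdot 1,\qquad Z=\begin{pmatrix}0&1\\ \Delta&0\end{pmatrix},\qquad \Delta\in\br\setminus\{0\}.$$
Then $h(2\pi)\in\G$. The map $\sigma(t)=h(t)\cdot0$ is a local diffeomorphism $\br\to\bp^1(\br)$. It is onto if $\Delta<0$, and its image is the interval $|z|<\Delta^{-1/2}$ if $\Delta>0$. We have
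\begin{equation}\label{sigma}
h(u)\sigma(t)=\sigma(t+u),\qquad \sigma(t)=t-\tfrac{\Delta}{3}t^3+O(t^5),
\end{equation}
and, for every $r\in\br$,
\begin{equation}\label{limit}
\ma(x)\,h(r/x)\,\ma(1/x)\longrightarrow\mn(r)\qquad(x\to+\infty).
\end{equation}

\subsection{Automorphic functionals}\label{functionals} Let $D_s$ be the principal series representation in smooth densities $v(z)|dz|^s$ on $\bp^1(\br)$. For a suitable $s\in\mathbb C$, there is a continuous equivariant surjection $D_s\to V$, $v\mapsto\phi_v$. The functional $\ell(v)=\phi_v(p)$ is non-zero and $\G$-invariant, and $\phi_v(pg)=\ell(gv)$ (see \cite{BR}). Since $V$ is cuspidal, $\sup_X|\phi_v|$ is a continuous seminorm on $D_s$.

We view $\ell$ as a generalized density of degree $1-s$, and write its pull-back under $\sigma$ as $\ell(t)|dt|^{1-s}$. The distribution $\ell(t)$ is $2\pi$-periodic, so
$$\ell(t)=\sum_{n\in\bz}a_ne^{int}$$
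with $a_n$ of polynomial growth. For a density $v=v(t)|dt|^s$ supported near $t=0$, we get
\begin{equation}\label{expansion}
\phi_v(p\,h(u))=\sum_n a_n\,\hat v(n)\,e^{inu},\qquad \hat v(\omega)=\int v(t)e^{i\omega t}dt .
\end{equation}
In particular, $a_n\ne0$ implies $P_n\ne0$.

\subsection{An inflection point}\label{inflection}

\begin{lemma*}
The group $\G$ contains an element $\gamma=h(t_2)\ma(\mu)h(-t_1)$ with $t_1,t_2\in\br$ and $\mu\ne1$.
\end{lemma*}

\begin{proof}
If $\Delta<0$, take any $\gamma\notin h(\br)$ and use the Cartan decomposition. Suppose $\Delta>0$, and put $I=\sigma(\br)$. The pairs of fixed points of hyperbolic elements of a lattice are dense in $\bp^1(\br)^2$. Choose such an element with attracting point in $I$ and repelling point outside $\bar I$. A high power $\gamma$ of it satisfies $\gamma\bar I\subset I$. For a suitable $t_2$, the interval $h(-t_2)\gamma I$ is symmetric about $0$, so it equals $\ma(\mu)I$ with $\mu<1$. Finally, the stabilizer of $I$ in $G$ is $h(\br)$.
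\end{proof}

For small $t$ we have $\gamma\sigma(t_1+t)=\sigma(t_2+\mu\kappa(t))$, where by \eqref{sigma}
$$\kappa(t)=\mu^{-1}\sigma^{-1}(\mu\sigma(t))=t+\tfrac{\Delta}{3}(\mu^2-1)\,t^3+O(t^5).$$
The cubic coefficient is non-zero. The invariance of $\ell$ under $\gamma$ becomes the following identity of distributions near $t=0$:
\begin{equation}\label{automorphy}
\sum_n a_ne^{int_1}\,e^{int}=(\mu\kappa'(t))^{1-s}\sum_n a_ne^{int_2}\,e^{i\mu n\kappa(t)} .
\end{equation}

\subsection{Long gaps}\label{gaps} We say that $(a_n)$ has \emph{long gaps on the right} if there are $c\in(0,1)$ and a sequence $x\to+\infty$ along which $\max_{|n-x|\le cx}|a_n|$ decays faster than any power of $x$. It has \emph{long gaps on the left} if $(a_{-n})$ has long gaps on the right.

\begin{lemma*}
The sequence $(a_n)$ does not have long gaps on both sides.
\end{lemma*}

\begin{proof}
Suppose there are long gaps on the right. Take $v\in C_c^\infty(\br)$ and regard it as the density $v(z)|dz|^s$. For large $x$, define $v_x=v(xt)|d(xt)|^s$ in the coordinate $t$. Then $\ma(x)v_x\to v$ in $D_s$. By \eqref{limit},
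$$\phi_{v_x}\big(p\,h(u+r/x)\big)=\phi_v\big(p\,h(u)\ma(1/x)\mn(r)\big)+o(1)$$
for each $r$, uniformly in $u$, and both sides are bounded uniformly in $r,u,x$.

Integrate this against a Schwartz function $f(r)$ with $\hat f$ supported in $(1-c,1+c)$. By \eqref{expansion}, the left side gives
$$x^{s-1}\sum_n a_n\,\hat f(n/x)\,\hat v(n/x)\,e^{inu},$$
which tends to $0$ along the sequence. Hence the bounded continuous function $\Phi=\int f(r)\phi_v(\,\cdot\,\mn(r))\,dr$ tends to $0$ uniformly on the curves $p\,h(\br)\ma(1/x)$. These curves become equidistributed in $X$ by mixing \cite{EM}, so $\Phi=0$.

Thus the spectral measure of $\phi_v$ for the group $\mn(\br)$ vanishes near the frequency $1$. The group $\ma(\br_{>0})$ preserves $C_c^\infty(\br)\subset D_s$ and dilates frequencies. Therefore this measure vanishes on $(0,\infty)$ for every $v\in C_c^\infty(\br)$.

Long gaps on the left give the same conclusion on $(-\infty,0)$. If both occur, $\phi_v$ is $\mn(\br)$-invariant, and so $\phi_v=0$ by the decay of matrix coefficients. Then $\ell$ is supported at $\infty$. Since $\G$ does not fix $\infty$, we get $\ell=0$, a contradiction.
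\end{proof}

\section{Lacunary series}

\subsection{}\label{lacunary} This section does not involve automorphic forms. Let $\CA,\CB\subset\br$ be uniformly discrete sets, and let
$$A(t)=\sum_{\lambda\in\CA}\alpha_\lambda e^{i\lambda t},\qquad B(t)=\sum_{m\in\CB}\beta_m e^{imt},$$
where $\alpha_\lambda\ll(1+|\lambda|)^N$ and $\beta_m\ll(1+|m|)^N$ for some integer $N\ge0$. Assume that, as distributions near $t=0$,
\begin{equation}\label{relation}
B(t)=j(t)A(\kappa(t)),\qquad \kappa(t)=t+\nu t^3+O(t^4),\quad \nu\ne0 .
\end{equation}
Here $\kappa$ and $j$ are real-analytic, $\kappa$ is real-valued, and $j(0)\ne0$. By a \emph{frequency} we mean an element of the disjoint union $\CA\sqcup\CB$. All constants below may depend on these data.

\begin{proposition*}
There is $c>0$ such that the following holds for all large $T$. If $[0,3T]$ contains at most $c\,(T/\log T)^{2/3}$ frequencies, then there is $x\in[T,2T]$ such that every coefficient $\alpha_\lambda$ or $\beta_m$ with frequency in $[x-cT,x+cT]$ has absolute value at most $e^{-\sqrt T}$.
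\end{proposition*}

Inverting $\kappa$ gives a relation of the form \eqref{relation} with $A$ and $B$ interchanged and $\nu$ replaced by $-\nu$. We choose all constants so that they serve for both relations.

\subsection{Test functions}\label{test} Fix $r>0$ so small that, on a neighborhood of $[-2r,2r]$, relation \eqref{relation} holds, $\kappa$ and $j$ are analytic, and $\kappa'\ge1/2$. Fix $\psi\in C_c^\infty(-2r,2r)$ equal to $1$ on $[-r,r]$. For a small constant $c_0\le1/10$, consider parameters
\begin{equation}\label{parameters}
1\le W\le c_0T,\qquad m_0\in[T/2,3T],\qquad \lambda_0\in\{m_0,\ m_0-\sgn(\nu)W/2\},
\end{equation}
and put $\tau=(W/T)^{1/2}$. Since $\kappa'(t)=1+3\nu t^2+O(t^3)$, there is a real $t_0=O(\tau)$ with
$$\lambda_0\kappa'(t_0)=m_0 .$$
This is where the sign of the shift in \eqref{parameters} matters. We take $c_0$ small enough that $|t_0|\le r/4$. For real $u$ with $|u-t_0|\le1/T$, put
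$$g_u(t)=\psi(t)\,e^{-im_0t}\,e^{-\tau T(t-u)^2},$$
$$I(\lambda,u)=\int g_u(t)j(t)e^{i\lambda\kappa(t)}dt,\qquad J(m,u)=\int g_u(t)e^{imt}dt .$$

\begin{lemma*}
There are $c_1,C>0$ such that, if $D=|\lambda-\lambda_0|\ge W/20$, then
\begin{equation}\label{decay}
|I(\lambda,u)|\le T^{C}(1+|\lambda|)^{-N-2}\,e^{-c_1\tau\min(D,T)} .
\end{equation}
The same bound holds for $J(m,u)$, with $m$ in place of $\lambda$ and $D=|m-m_0|$. Moreover, for all $m$,
\begin{equation}\label{gauss}
J(m,u)=\Big(\frac{\pi}{\tau T}\Big)^{1/2}e^{-(m-m_0)^2/(4\tau T)}\,e^{i(m-m_0)u}+O(e^{-c_1\tau T}).
\end{equation}
\end{lemma*}

\begin{proof}
Fix $\omega\in C_c^\infty(-r,r)$ with $0\le\omega\le1$ and $\omega=1$ on $[-r/2,r/2]$. For a small constant $\eps>0$, deform the contour to
$$z=t+iy,\qquad y=\eps\tau\,\omega(t)\sgn(\lambda-\lambda_0).$$
This is allowed because $\psi=1$ on the support of $\omega$. Replacing $u$ by $t_0$ changes the modulus of the Gaussian by a bounded factor. So, with $\xi=t-t_0$, the integrand is $O(e^Q)$, where
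$$Q=-y\,(\lambda\kappa'(t)-m_0)+O(|\lambda||y|^3)-\tau T\xi^2+\tau Ty^2 .$$
Since $\kappa''(t)=O(|t|)$ and $t_0=O(\tau)$, we have
$$\lambda\kappa'(t)-m_0=(\lambda-\lambda_0)\kappa'(t)+O\big(T(\xi^2+\tau|\xi|)\big).$$
Also $|\lambda|\ll D+T$. Hence, with constants $C',C''$ independent of $\eps$, and for $\eps$ small,
\begin{align*}
Q&\le-\tfrac12\eps\tau\omega D+C'\eps\tau T(\xi^2+\tau|\xi|)+C'\eps^3\tau^3\omega\,(D+T)-\tau T\xi^2+\eps^2\tau^3T\\
&\le-\tfrac14\eps\tau\omega D-\tfrac12\tau T\xi^2+C''\eps^2\tau W .
\end{align*}
In the second line we used $C'\eps\tau|\xi|\le\xi^2/4+(C'\eps\tau)^2$ and $\tau^2T=W$.

For $|t|\le r/2$ we have $\omega=1$ and $W\le20D$, so $Q\le-\eps\tau D/8$ if $\eps$ is small enough. For $|t|\ge r/2$ we have $|\xi|\ge r/4$, so $Q\le-r^2\tau T/64$. Thus $I(\lambda,u)\ll e^{-2c_1\tau\min(D,T)}$ for some $c_1>0$.

On the other hand, the $l$-th derivative of $g_uj$ is $O(T^l)$. Integration by parts gives $I(\lambda,u)\ll\big(T/(1+|\lambda|)\big)^{2N+4}$. The geometric mean of the two bounds gives \eqref{decay}.

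The same proof applies to $J$: take $\kappa(t)=t$, $j=1$, $\lambda_0=m_0$, and keep $t_0$. Finally, removing $\psi$ from $J$ costs $O(e^{-c_1\tau T})$ and leaves a Gaussian integral. This gives \eqref{gauss}.
\end{proof}

\subsection{Isolating a coefficient}\label{isolate} A maximum over an empty set is taken to be $0$.

\begin{lemma*}
Assume \eqref{parameters} and $m_0\in\CB$. Let $k=\#\big(\CB\cap[m_0-W,m_0+W]\big)$. There is a constant $C_1\ge1$ such that, for large $T$,
\begin{equation}\label{transfer}
|\beta_{m_0}|\le T^{C_1k}\Big(\max_{|\lambda-\lambda_0|\le W/20}|\alpha_\lambda|+R+e^{-c_1\tau T}\Big),
\end{equation}
where $R$ is the larger of the two numbers
$$\max_{W/20\le|\lambda-\lambda_0|\le T}|\alpha_\lambda|\,e^{-c_1\tau|\lambda-\lambda_0|},\qquad \max_{W\le|m-m_0|\le T}|\beta_m|\,e^{-c_1\tau|m-m_0|}.$$
\end{lemma*}

\begin{proof}
Denote the expression in parentheses in \eqref{transfer} by $S$. Testing \eqref{relation} against $g_u$ gives
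$$\sum_m\beta_mJ(m,u)=\sum_\lambda\alpha_\lambda I(\lambda,u).$$
We use \eqref{gauss} for $|m-m_0|\le W$, the bound $I\ll1$ for $|\lambda-\lambda_0|\le W/20$, and \eqref{decay} for all other terms. It follows that the exponential sum
$$F(u)=\sum_{|m-m_0|\le W}\beta_m\,e^{-(m-m_0)^2/(4\tau T)}\,e^{i(m-m_0)u}$$
satisfies $|F(u)|\le T^{O(1)}S$ for $|u-t_0|\le1/T$.

Put $z_m=e^{i(m-m_0)/T^2}$ and
$$\prod_{0<|m-m_0|\le W}\frac{z-z_m}{1-z_m}=\sum_{l=0}^{k-1}q_lz^l ,$$
where the product is over $m\in\CB$. This polynomial equals $1$ at $z_{m_0}=1$ and vanishes at the other $z_m$ in the window. Therefore
$$\beta_{m_0}=\sum_{l=0}^{k-1}q_l\,F(t_0+l/T^2).$$
As $\CB$ is uniformly discrete, $|1-z_m|\gg T^{-2}$ for each factor, and so $\sum|q_l|\le T^{3k}$. Also $1\le k\le T$ if $c_0$ is small, so all the sample points are within $1/T$ of $t_0$. The lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{lacunary}} Put
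$$W_0=C_2\,T^{1/3}(\log T)^{2/3},\qquad \theta=\frac{30\,C_1\log T}{W_0},$$
where the constant $C_2$ is so large that
\begin{equation}\label{theta}
41\,\theta\le c_1(W_0/T)^{1/2}.
\end{equation}
Note that $\theta T\gg T^{2/3}$. If $c$ is small, the hypothesis says that $[0,3T]$ contains at most $T/(20W_0)$ frequencies.

\subsubsection{The choice of $x$} Call $x\in[T,2T]$ bad if, for some $0<W\le T$, the interval $[x-W,x+W]$ contains more than $W/W_0$ frequencies. By the Vitali covering lemma, the bad points have measure at most $10W_0\cdot T/(20W_0)=T/2$. We fix a point $x$ which is not bad. In particular, every frequency is at distance at least $W_0$ from $x$.

\subsubsection{The weighted maximum} Let $M$ be the largest of all the numbers
$$|\alpha_\lambda|\,e^{-\theta|\lambda-x|},\qquad |\beta_m|\,e^{-\theta|m-x|}.$$
We claim that
\begin{equation}\label{M}
M\le e^{-c_0\theta T/2}.
\end{equation}
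This implies the proposition, since every coefficient with frequency within $c_0T/4$ of $x$ is then at most $e^{-c_0\theta T/4}\le e^{-\sqrt T}$.

We may assume $M>0$. The maximum is attained because the coefficients grow polynomially. By symmetry, assume that it is attained at $m_0\in\CB$, and put $W=|m_0-x|\ge W_0$. If $W>c_0T$, then $M\ll W^Ne^{-\theta W}$, and \eqref{M} follows. So let $W_0\le W\le c_0T$.

We apply Lemma \ref{isolate} with this $W$, either as stated or with $A$ and $B$ interchanged. In each application, the points playing the roles of $m_0$ and $\lambda_0$ will be within $2W$ of $x$. This has two consequences.

First, $k\le3W/W_0$ by the choice of $x$, so
$$T^{C_1k}\le e^{\theta W/10}.$$
Second, a frequency at distance $D\ge W/20$ from one of these points is within $D+2W\le41D$ of $x$. Its coefficient is therefore at most $Me^{41\theta D}$. Since $41\theta\le c_1\tau$ by \eqref{theta}, we obtain
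$$R\le M .$$

\subsubsection{Moving towards $x$} Suppose first that $m_0-x$ has the sign of $\nu$. We apply \eqref{transfer} with $\lambda_0=m_0-\sgn(\nu)W/2$. The maximum on its right side then involves only frequencies within $W/2+W/20$ of $x$.

Suppose next that $m_0-x$ has the opposite sign. We apply \eqref{transfer} with $\lambda_0=m_0$. For each $\lambda\in\CA$ with $|\lambda-m_0|\le W/20$, we then bound $\alpha_\lambda$ by the interchanged form of \eqref{transfer}. There $\nu$ is replaced by $-\nu$, so we may use the target $\lambda+\sgn(\nu)W/2$. The resulting maximum involves only frequencies within $W/2+W/10$ of $x$.

In both cases we have used \eqref{transfer} at most twice in succession, and the coefficients in the last maximum are at most $Me^{3\theta W/5}$. Hence
$$Me^{\theta W}=|\beta_{m_0}|\le3\,e^{\theta W/5}\big(Me^{3\theta W/5}+e^{-c_1\tau T}\big),$$
and so
$$M\le3e^{-\theta W/5}M+3e^{-c_1\tau T}.$$
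As $\theta W\ge30\log T$, the first term on the right is at most $M/2$. Using \eqref{theta} once more, we get $M\le6e^{-\theta T}$. This proves \eqref{M}. \qed

\section{Non-vanishing}

\subsection{Proof of Theorem \ref{thm-periods}} With $a_n$ as in Section \ref{functionals}, put $\CB=\{n: a_n\ne0\}$ and $\CA=\mu\CB$. Then \eqref{automorphy} is a relation of the form \eqref{relation}. So is the relation obtained from it by $t\mapsto-t$, whose sets of frequencies are $-\CA$ and $-\CB$.

Suppose that the theorem fails. Since $a_n\ne0$ implies $P_n\ne0$, we have
$$\liminf_{T\to\infty}\ \frac{\#(\CB\cap[-T,T])}{(T/\log T)^{2/3}}=0 .$$
Both relations then satisfy the hypothesis of Proposition \ref{lacunary} for arbitrarily large $T$. Hence $(a_n)$ has long gaps on both sides, contrary to Lemma \ref{gaps}. \qed

\subsection{Quadratic fields} We now prove Theorem \ref{thm-L}. Let $\G=\PSL_2(\bz)$, so that $X=\PGL_2(\bq)\backslash\PGL_2(\ba_\bq)/\PGL_2(\widehat\bz)$. A $\bz$-basis of $\mathcal O_E$ gives a torus $\mathbf T\subset\PGL_2$ and a $\mathbf T(\br)$-equivariant map $\CC_E\to X$. Let $V$ be generated by $\phi$, and put
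$$P_\chi(\phi')=\int_{\CC_E}\phi'(b)\bar\chi(b)\,db,\qquad \phi'\in V .$$
We use the following part of Waldspurger's theorem \cite{W}: if $P_\chi$ is not identically zero on $V$, then $L(1/2,\phi\times\chi)\ne0$.

Choose $Z$ in the Lie algebra of $\mathbf T(\br)$ so that $h(t)$, $t\in\br/2\pi\bz$, runs once through the identity component of $\CC_E$. Let $p$ be the image of the identity. Then $P_n$ is the sum of the $P_\chi$ over the finitely many $\chi$ with $\chi(h(t))=e^{int}$. So every $n$ with $P_n\ne0$ provides such a character with $L(1/2,\phi\times\chi)\ne0$. Theorem \ref{thm-periods} completes the proof. \qed

\subsection{Two cusp forms} We turn to Theorem \ref{thm-pair}. Let $K=\operatorname{PSO}(2)$, and choose $g_0\in G$ with $g_0^{-1}\mathbf T(\br)g_0=K$. Let $\pi_i$ be the unitary representation generated by $\phi_i$, with Laplace eigenvalue $1/4+t_i^2$; here $t_i$ is real. Put
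$$\Pi=\pi_1\otimes\bar\pi_2,\qquad v=\phi_1\otimes\bar\phi_2\in\Pi,\qquad \Phi=\phi_1\bar\phi_2\in C^\infty(X).$$

Suppose that the theorem fails. In the Parseval identity
$$\int_{\CC_E}\Phi(bg_0g)\,db=\sum_\chi P_\chi\big(\pi_1(g_0g)\phi_1\big)\,\overline{P_\chi\big(\pi_2(g_0g)\phi_2\big)},$$
only finitely many $\chi$ then contribute. Each functional $P_\chi\circ\pi_i(g_0)$ is $K$-equivariant, so it is the scalar product with a $K$-finite vector. Hence there is a \emph{smooth} $K$-invariant vector $w\in\Pi$ such that
\begin{equation}\label{finite}
\int_{\CC_E}\Phi(bg_0g)\,db=\langle\Pi(g)v,w\rangle\qquad(g\in G).
\end{equation}

\subsubsection{Spectral measures} Integrate \eqref{finite} against $f\in C_c^\infty(K\backslash G/K)$. Each side becomes the integral of the Selberg transform of $f$ against a finite complex measure on the half-line $[0,\infty)$ of Laplace eigenvalues. Such transforms are dense in $C_0([0,\infty))$, so the two measures coincide.

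The measure on the left comes from the spectral expansion of $\Phi$ (see \cite{I}), which converges absolutely because $\Phi$ and its derivatives decay rapidly. It consists of atoms and the contribution of the Eisenstein series. We evaluate the latter by the Rankin-Selberg integral and Hecke's formula for the sum of an Eisenstein series over CM-points. In the parameter $t$ of the eigenvalue $1/4+t^2$, its density has absolute value equal to a non-zero constant times
$$\frac{|\rho(t)|\,|\mathcal L(1/2+it)|}{|\zeta(1+2it)|^2},$$
where
$$\mathcal L(s)=L(s,\phi_1\times\phi_2)\,\zeta_E(s),\qquad \rho(t)=\frac{\prod_{\pm,\pm}\G\big(\frac14+\frac i2(t\pm t_1\pm t_2)\big)}{\G(\frac12+it)} .$$
The equality of parities is used here; without it the Rankin-Selberg integral vanishes.

The measure on the right is $\langle\mathsf E(\cdot)v,w\rangle$, where $\mathsf E$ is the spectral resolution of the Casimir operator on $\Pi^K$. Let $\mathsf E_T$ be the projection corresponding to $t\in[T,T+1]$. Since $w$ is smooth, $\|\mathsf E_Tw\|\ll_NT^{-N}$ for every $N$.

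The matrix coefficient of $v$ is the product $\varphi_{t_1}\varphi_{t_2}$ of two spherical functions. Its spherical transform $\int_G\varphi_{t_1}\varphi_{t_2}\varphi_t\,dg$ is a constant multiple of $|\rho(t)|^2$. This is the spherical case of the identity between the integral of three tempered matrix coefficients and the squared modulus of the local Rankin-Selberg integral \cite[Lemma 3.4.2]{MV2}. By spherical inversion and Stirling's formula,
$$\|\mathsf E_Tv\|^2\ll\int_T^{T+1}|\rho(t)|^2\,t\,dt\ll T|\rho(T)|^2 .$$

The total variation of our measure on $[T,T+1]$ is at most $\|\mathsf E_Tv\|\,\|\mathsf E_Tw\|$, and the same bound holds for its absolutely continuous part. On this interval $|\rho(t)|\asymp|\rho(T)|$ and $\zeta(1+2it)\ll T$. We conclude that
\begin{equation}\label{small}
\int_T^{T+1}|\mathcal L(1/2+it)|\,dt\ll_NT^{-N}\qquad\text{for every }N .
\end{equation}

\subsubsection{The contradiction} The function $\mathcal L$ is a Dirichlet series with first coefficient $1$. In $\operatorname{Re}(s)\ge1/2$ it has polynomial growth and no pole except at $s=1$. Fix $\sigma_0\ge2$ such that $|\mathcal L(s)-1|\le1/2$ for $\operatorname{Re}(s)\ge\sigma_0$, and put $s_0=\sigma_0+iT$. Consider
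$$\frac1{2\pi i}\int_{\operatorname{Re}(s)=\sigma_0+1}\mathcal L(s)\,T^{s_0-s}\,e^{(s-s_0)^2}\frac{ds}{s-s_0}=O(T^{-1}),$$
and move the contour to $\operatorname{Re}(s)=1/2$. The new integral is $o(1)$ by \eqref{small}, and so is the residue at $s=1$. The residue at $s_0$ is $\mathcal L(s_0)$, which has absolute value at least $1/2$. This contradiction proves Theorem \ref{thm-pair}. \qed

\end{document}
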